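# The list-decoding capacity of constrained arbitrarily varying channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Jaggi and Budkuley gave a formula for the list-decoding capacity of a constrained oblivious arbitrarily varying channel, conditional on a combinatorial conjecture. We prove the formula unconditionally at every jamming budget where it is continuous. This excludes at most one budget for a single cost constraint, and finitely many for polyhedral constraints. We also show that the time-sharing variable needs at most $|\mathcal X|+1$ values.

The exceptions are necessary: we give a channel whose capacity at the critical budget is positive although the formula gives zero. We determine the critical capacity for a class of channels containing this example. For unique decoding we prove that the critical capacity is always zero, settling the case left open by Csiszár and Narayan.

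## 1. Setting and previous results

Let $W(y|x,s)$ be a memoryless channel with finite alphabets $\mathcal X,\mathcal S,\mathcal Y$, where $|\mathcal X|\ge2$. Logarithms are binary, and $\tau(\cdot)$ denotes a joint type.

Codewords must have types in a compact convex set $\mathcal A\subseteq\Delta(\mathcal X)$. A state sequence $\mathbf s$ is *admissible* if $g(\tau(\mathbf s))\le\Lambda$, where $g$ is continuous and convex. Unless stated otherwise, $\Lambda>g_0:=\min g$. A *single cost* means $g(q)=\sum_s q(s)\ell(s)$. Several linear constraints are represented by a maximum of affine functions.

Codes are deterministic, and the decoder outputs at most $L$ messages. The error of a code is the maximum, over admissible $\mathbf s$, of the probability that a uniform message is missing from the output. The capacity $C_L(\Lambda)$ is the supremum of rates attainable with vanishing error along a sequence of blocklengths.

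We assume that $\mathcal A$ contains a distribution $p^\circ$ of full support. We also assume that, along some infinite set $\mathcal N$ of blocklengths, every point of $\mathcal A$ is a limit of types in $\mathcal A$. Both assumptions hold with $\mathcal N=\mathbb N$ if $\mathcal A$ has nonempty interior. They hold for every nonempty rational polytope after unusable letters are deleted. Our codes exist for all large $n\in\mathcal N$.

A channel $T:\mathcal X^L\to\mathcal S$ is a *symmetrizer* if
$$\sum_sT(s|x_1,\dots,x_L)W(y|x_0,s)$$
is symmetric in $x_0,\dots,x_L$.

A *profile* is a finite family $\mu=(w_u,p_u)_u$, where $w$ is a probability vector, the *atoms* $p_u$ are input distributions, and $\sum_uw_up_u\in\mathcal A$. Let $I(p,q)$ be the mutual information of input $p$ over the channel $\sum_sq(s)W(\cdot|\cdot,s)$. Define
$$I_\Lambda(\mu)=\min\Big\{\sum_uw_uI(p_u,q_u):\ q_u\in\Delta(\mathcal S),\ g\Big(\sum_uw_uq_u\Big)\le\Lambda\Big\},$$
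$$\sigma(\mu)=\min\Big\{g\Big(\sum_uw_u\,p_u^{\otimes L}T_u\Big):\ \text{each }T_u\text{ a symmetrizer}\Big\}.$$
If there is no symmetrizer, $\sigma=\infty$. Put $\Lambda^*=\sup_\mu\sigma(\mu)$ and, with $\sup\emptyset=0$,
$$F(\Lambda)=\sup_{\sigma(\mu)>\Lambda}I_\Lambda(\mu),\qquad \bar F(\Lambda)=\sup_{\sigma(\mu)\ge\Lambda}I_\Lambda(\mu).$$

The best previous results known to us are the following.

- Csiszár and Narayan [3] determined $C_1(\Lambda)$ for one input cost and one state cost when $\Lambda\ne\Lambda^*$. They left $\Lambda=\Lambda^*$ open.
- Blinovsky, Narayan and Pinsker [2] and Hughes [4] determined $C_L$ without constraints.
- Sarwate and Gastpar [7] gave non-matching bounds for a single cost. Their lower bound uses profiles with one atom.
- Zhang, Jaggi and Budkuley [9] introduced $F$ and gave the bound $C_L\ge F$. They derived a matching upper bound from a conjecture. They also stated that $C_L(\Lambda)=0$ for $\Lambda\ge\Lambda^*$, by an argument that assumes strict slack in the state constraints.

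The first three open problems of [9] ask for an unconditional converse, a bound on the number of atoms, and one channel separating three notions of symmetrizability.

## 2. New results

Let $d\le|\mathcal X|-1$ be a number of linear functionals of $p$ whose values decide whether $p\in\mathcal A$. Thus $d=0$ without an input constraint, and $d=1$ with one input cost.

**Theorem 1.** For every channel and every $L\ge1$, the following hold.

**(a)** We have
$$F(\Lambda)\le C_L(\Lambda)\le\bar F(\Lambda)=\lim_{\Lambda'\uparrow\Lambda}F(\Lambda').$$
Hence $C_L=F$ except possibly at jumps of the nonincreasing function $F$. There are finitely many jumps if $\mathcal A$ and $g$ are semialgebraic, in particular for polyhedral constraints.

**(b)** Profiles with at most $d+2$ atoms suffice in both $F$ and $\bar F$.

**(c)** For a single cost,
$$C_L(\Lambda)=\max_{\sigma(\mu)\ge\Lambda}I_\Lambda(\mu)>0\quad\text{if }\Lambda<\Lambda^*,\qquad C_L(\Lambda)=0\quad\text{if }\Lambda>\Lambda^*.$$

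**(d)** For every $\Lambda\ge g_0$, without exception, $\lim_{\delta\downarrow0}C_L(\Lambda+\delta)=F(\Lambda)$.

The lower bound in (a) is due to [9]. The upper bound and (b) are new. Part (d) covers every compact convex state constraint, including equality constraints, by taking $g$ to be the distance to the constraint set.

The next two theorems concern the one budget omitted from (c).

**Theorem 2.** For $L=1$, a single cost and $g_0<\Lambda^*<\infty$, every channel has $C_1(\Lambda^*)=0$.

Longer lists behave differently. Write $x_{-i}$ for $(x_0,\dots,x_L)$ with $x_i$ deleted. A *confusion* is a tuple of channels $T_0,\dots,T_L:\mathcal X^L\to\mathcal S$ such that
$$\sum_sT_i(s|x_{-i})W(y|x_i,s)$$
does not depend on $i$. Call $W$ *rigid* if it has exactly one confusion, and all its members equal one deterministic symmetric map $f:\mathcal X^L\to\mathcal S$. Section 8 shows that $Y=X+S$ is rigid whenever $\mathcal X\subset\mathbb R^r$ and $\mathcal S$ is the $L$-fold sumset of $\mathcal X$.

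For a rigid channel and $K\ge L$, define the linear program
$$\Lambda_K=\max\ \mathbb E\,\ell(f(X_1,\dots,X_L)),$$
over exchangeable $(X_1,\dots,X_K)$ with marginal in $\mathcal A$. These values are nonincreasing in $K$. They are at least $\Lambda^*$, because mixtures of i.i.d. laws are exchangeable.

**Theorem 3.** For a rigid channel with a single cost and $\Lambda^*>g_0$,
$$C_L(\Lambda^*)=\begin{cases}0&\text{if }\Lambda_K=\Lambda^*\text{ for some finite }K,\\ \bar F(\Lambda^*)&\text{otherwise.}\end{cases}$$

Section 8 gives an example with $F(\Lambda^*)=0<C_2(\Lambda^*)$. Thus the main theorem of [9] cannot hold at every budget. That section also solves the third open problem of [9] and refutes the conjecture as stated there. We do not determine the capacity at jumps of $F$ outside Theorems 2 and 3.

## 3. Properties of the formula

**Continuity.** Let $g_0<\Lambda'<\Lambda$. Given a family $(q_u)$ feasible at $\Lambda$, mix each member with a minimizer of $g$, giving the minimizer weight $(\Lambda-\Lambda')/(\Lambda-g_0)$. The result is feasible at $\Lambda'$. Convexity of $I(p,\cdot)$ gives
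$$0\le I_{\Lambda'}(\mu)-I_\Lambda(\mu)\le\frac{\Lambda-\Lambda'}{\Lambda-g_0}\log|\mathcal X|.\tag{1}$$

For profiles on a common index set, use the distance $\|w-w'\|_1+\max_u\|p_u-p'_u\|_1$. The functions $g$ and $I$ are uniformly continuous. So an optimal family for one profile is nearly feasible for a nearby profile, with nearly the same value. By (1), $I_\Lambda$ is uniformly continuous, with a modulus independent of the index set.

On a fixed index set, $\sigma$ is either identically infinite or continuous, being a minimum over a fixed compact set.

For fixed $\mu$ and $\Lambda\ge g_0$, compactness gives $I_{\Lambda+\delta}(\mu)\to I_\Lambda(\mu)$ as $\delta\downarrow0$. Since the constraint defining $F$ is strict, $F$ is right-continuous on $[g_0,\infty)$.

**Number of atoms.** Suppose $\sigma(\mu)>\Lambda$ and $R<I_\Lambda(\mu)$. Put $h(\theta)=\max_{g(q)\le\Lambda}\langle\theta,q\rangle$. The minimax theorem gives
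$$I_\Lambda(\mu)=\sup_{\theta\in\mathbb R^{\mathcal S}}\Big[\sum_uw_u\min_q\big(I(p_u,q)+\langle\theta,q\rangle\big)-h(\theta)\Big].\tag{2}$$
Fix $\theta$ for which the bracket exceeds $R$. Strict separation of compact convex sets gives $\theta'$ with
$$\sum_uw_u\min_{T\text{ symmetrizer}}\langle\theta',p_u^{\otimes L}T\rangle>h(\theta').\tag{3}$$
Omit (3) if there is no symmetrizer.

Keep the atoms fixed and maximize the bracket in (2) over nonnegative weights. Preserve the total weight, the $d$ input functionals, and the left side of (3). This linear program has $d+2$ equality constraints, so some optimum has at most $d+2$ nonzero weights. That optimum is a profile with $\sigma>\Lambda$ by (3), and $I_\Lambda>R$ by (2). This proves (b) for $F$.

**The left limit.** Clearly $\bar F(\Lambda)\le F(\Lambda')$ for $\Lambda'<\Lambda$. If $\Lambda>\Lambda^*$, both sides vanish for $\Lambda'$ near $\Lambda$.

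Otherwise take $\Lambda'_j\uparrow\Lambda$ and profiles $\mu_j$ with $d+2$ atoms such that $\sigma(\mu_j)>\Lambda'_j$ and $I_{\Lambda'_j}(\mu_j)\ge F(\Lambda'_j)-1/j$. A subsequential limit $\mu$ satisfies $\sigma(\mu)\ge\Lambda$ and $I_\Lambda(\mu)=\lim_jF(\Lambda'_j)$. Thus $\bar F$ is the left limit of $F$, and it is attained with $d+2$ atoms.

**Positivity.** Suppose $\sigma(\mu)>\Lambda$. Delete zero weights and mix each atom slightly with $p^\circ$. This preserves $\sigma>\Lambda$ and changes $I_\Lambda$ arbitrarily little. So full-support atoms suffice in $F$.

If such a profile had $I_\Lambda=0$, each optimal $q_u$ would make the output independent of the input. The constant channels $T_u\equiv q_u$ would then be symmetrizers, giving $\sigma\le\Lambda$. Hence $F(\Lambda)>0$ exactly when $\Lambda<\Lambda^*$.

**Jumps.** For a single cost, $\sigma$ is affine under mixing of profiles. If $\Lambda<\Lambda^*$, any profile with $\sigma\ge\Lambda$ can be mixed slightly with one having $\sigma>\Lambda$. Therefore $\bar F(\Lambda)=F(\Lambda)$.

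If $\mathcal A$ and $g$ are semialgebraic, (b) makes $F$ definable in the real exponential field. By Wilkie's theorem [8], definable subsets of $\mathbb R$ are finite unions of points and intervals. The set of jumps of $F$ is definable and countable, so it is finite.

All of Theorem 1 now follows once we prove
$$F(\Lambda)\le C_L(\Lambda)\le F(\Lambda')\qquad(g_0<\Lambda'<\Lambda).\tag{4}$$

## 4. The converse

We pass to a subcode whose coordinates are nearly pairwise independent and use its coordinate distributions as the profile. The same profile then controls both symmetrization and the rate.

The following standard lemma is a form of Ahlswede's wringing technique [1], also known as pinning [5, 6].

**Lemma 4.** For every $\eta>0$ there is $\beta>0$, depending only on $\eta$ and $|\mathcal X|$, with the following property. Every code has a subcode containing at least a $\beta$ fraction of its messages, whose uniform codeword satisfies
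$$\frac1{n^2}\sum_{t,t'}\|P_{X_tX_{t'}}-P_{X_t}\otimes P_{X_{t'}}\|_1\le\eta.$$

*Proof.* Use nats in this proof. Let $X^n$ be a uniform codeword of the whole code, and average over independent uniform coordinates $t,t_1,\dots,t_r$. The chain rule gives
$$\sum_{j=1}^r\mathbb E\,I(X_t;X_{t_j}\mid X_{t_1},\dots,X_{t_{j-1}})\le\ln|\mathcal X|.$$
Hence some set $B$ of fewer than $r$ coordinates satisfies
$$n^{-2}\sum_{t,t'}I(X_t;X_{t'}\mid X_B)\le r^{-1}\ln|\mathcal X|.$$

Values of $X_B$ for which the conditional average exceeds twice this bound have total probability at most $1/2$. Values of probability less than $\beta=|\mathcal X|^{-r}/4$ have total probability at most $1/4$. Condition on any remaining value. By Pinsker's and Jensen's inequalities, the required average is at most $2\sqrt{\ln|\mathcal X|/r}$. Take $r$ large. ∎

*Proof of the upper bound in (4).* Choose $\rho>0$ such that $\|q-q'\|_\infty\le\rho$ implies $|g(q)-g(q')|\le\Lambda-\Lambda'$. Put
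$$\eta=\frac{\rho^2}{2L(L+1)|\mathcal S|}.$$

Take codes of rate at least $R>0$ with error $\varepsilon_n\to0$, and apply Lemma 4. The subcode has $M'\ge\beta2^{nR}$ messages and error at most $\varepsilon_n/\beta\to0$. Let $p_t$ be the law of its $t$-th coordinate. By convexity of $\mathcal A$, $\mu=(1/n,p_t)_{t\le n}$ is a profile.

We claim that $\sigma(\mu)>\Lambda'$ for all large $n$. Otherwise there are symmetrizers $T_t$ with
$$g\Big(\frac1n\sum_tp_t^{\otimes L}T_t\Big)\le\Lambda'.$$
Draw $m_0,\dots,m_L$ independently and uniformly from the subcode. Transmit $m_0$. Given the messages, draw the states independently with $S_t\sim T_t(\cdot|x_{m_1,t},\dots,x_{m_L,t})$.

The conditional output law is symmetric in the $L+1$ messages. When they are distinct, the decoder omits at least one. So the error probability is at least $1/(L+1)-o(1)$.

For $t\ne t'$, the pair $(S_t,S_{t'})$ is obtained by applying $T_t\otimes T_{t'}$ to $L$ independent copies of $(X_t,X_{t'})$. Consequently
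$$\|P_{S_tS_{t'}}-P_{S_t}\otimes P_{S_{t'}}\|_1\le L\,\|P_{X_tX_{t'}}-p_t\otimes p_{t'}\|_1.$$
Every entry of $\tau(\mathbf S)$ therefore has variance at most $1/n+L\eta$. By Chebyshev's inequality,
$$\Pr(\mathbf S\text{ is inadmissible})\le\frac{|\mathcal S|(1/n+L\eta)}{\rho^2}=\frac1{2(L+1)}+o(1).$$
Since $\mathbf S$ is independent of $m_0$, we get $\varepsilon_n/\beta\ge1/(2(L+1))-o(1)$. This is impossible for large $n$, and the claim follows.

Thus $I_{\Lambda'}(\mu)\le F(\Lambda')$. Now draw independent states $S_t\sim q_t$, where $(q_t)$ attains $I_{\Lambda'}(\mu)$. The sequence is admissible with probability $1-O(1/n)$. So the subcode has error $o(1)$ over the resulting product channel. Fano's inequality for lists gives
$$(1-o(1))\log M'\le1+\log L+\sum_tI(p_t,q_t)\le1+\log L+nF(\Lambda').$$
Hence $R\le F(\Lambda')$. ∎

## 5. A coding theorem with labels

We need a coding theorem more general than that of [9], in which messages carry labels and different labels use different profiles. The decoding test is modelled on [3, 4].

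A *design* consists of profiles $\mu_k=(w_u,p_{k,u})_u$ for labels $k=1,\dots,K$, with common positive weights and full-support atoms. A label tuple $(k_0,\dots,k_L)$ is *confusable* if there are confusions $(T_{0,u},\dots,T_{L,u})$, one for each $u$, such that
$$g\Big(\sum_uw_u\Big(\bigotimes_{j\ne i}p_{k_j,u}\Big)T_{i,u}\Big)\le\Lambda\qquad(0\le i\le L).$$

**Proposition 5.** Let $R,\gamma>0$ satisfy $R+3\gamma\le\min_kI_\Lambda(\mu_k)$. There are codes of rate at least $R$ whose error is:

- **(i)** $o(1)$, if $K=1$ and $(1,\dots,1)$ is not confusable;
- **(ii)** at most $\log|\mathcal S|/(\gamma K)+o(1)$, if no tuple of distinct labels is confusable.

*Proof.* **Construction.** Choose $\mathbf u$ with type tending to $w$. For each $k$, choose a conditional type class $\mathcal T_k$ given $\mathbf u$, with input type in $\mathcal A$ and joint type tending to $w_up_{k,u}(x)$. Such a class is obtained by rounding and then changing $o(n)$ letters.

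Split $M=K\lceil2^{nR}\rceil$ messages equally among the labels. Draw each $\mathbf x_m$ independently and uniformly from the class of its label $k(m)$.

Let $\hat I$ denote empirical mutual information, and put
$$D(\mathbf y)=\{m:\hat I(\mathbf x_m;\mathbf y|\mathbf u)\ge R+2\gamma\}.$$
The usual bounds on type classes give, for every $m,\mathbf y$ and large $n$,
$$\Pr(m\in D(\mathbf y))\le n^{O(1)}2^{-n(R+2\gamma)}\le2^{-n\gamma}/M.\tag{5}$$

Let $\mathbf z$ be an $L$-tuple of input words. Say that $\mathbf s$ *explains $(m,\mathbf y)$ given $\mathbf z$* if $\tau(\mathbf u,\mathbf z,\mathbf s,\mathbf x_m,\mathbf y)$ is within $\ell^1$-distance $\eta$ of
$$\tau(\mathbf u,\mathbf z,\mathbf s)(u,z,s)\;p_{k(m),u}(x)\,W(y|x,s).$$
For small $\eta$ and large $n$, an admissible explanation implies $m\in D(\mathbf y)$, by continuity and the assumption on $R$.

A message $m\in D(\mathbf y)$ *passes* if it has an admissible explanation given the codewords of each ordered $L$-tuple of other messages in $D(\mathbf y)$. The explanation may depend on the tuple.

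In case (i), the decoder outputs all messages that pass. In case (ii), it outputs those that pass and share their label with no other member of $D(\mathbf y)$.

**The output has at most $L$ messages.** It suffices to show that, for small $\eta$ and large $n$, any $L+1$ passing messages have confusable labels.

Otherwise take counterexamples with $\eta\to0$ and $n\to\infty$. Pass to a subsequence on which the labels are fixed and all joint types converge. We obtain distributions $P$ and $Q_0,\dots,Q_L$ such that, for every $i$,
$$P(u,x_0,\dots,x_L,y)=p_{k_i,u}(x_i)\sum_sQ_i(u,x_{-i},s)W(y|x_i,s).\tag{6}$$
The state marginal of each $Q_i$ satisfies $g\le\Lambda$.

Summing over $y$ shows that, given $u$, each $x_i$ is independent of all the others. Hence
$$P(u,x_0,\dots,x_L)=w_u\prod_jp_{k_j,u}(x_j)>0.$$
Dividing (6) by this quantity shows that the channels $T_{i,u}=Q_i(s|u,x_{-i})$ form confusions. The labels are therefore confusable, a contradiction. Fix a suitable $\eta$.

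**Choosing the code.** We use one tail bound. If $Z_m\in[0,1]$ are adapted and $\sum_m\mathbb E[Z_m|\mathcal F_{m-1}]\le B$ almost surely, then
$$\Pr\Big(\sum_mZ_m\ge2B+n^2\Big)\le e^{-n^2}.\tag{7}$$
Indeed, $e^z\le1+2z$ on $[0,1]$, so $\exp\sum_{j\le m}(Z_j-2\mathbb E[Z_j|\mathcal F_{j-1}])$ is a supermartingale. The bound survives a union over all $\mathbf s$ and $\mathbf z$.

Let $Q_{\mathbf s,k}$ be the output law for state $\mathbf s$ and a uniform input from $\mathcal T_k$. Define
$$a_j=\sum_kQ_{\mathbf s,k}\{\mathbf y:j\in D(\mathbf y)\},\qquad H_{\mathbf s}=\{j:a_j>n^{-3}\},\qquad b_j=a_j\mathbf 1[j\notin H_{\mathbf s}].$$
For fixed $\mathbf s$, $a_j$ depends only on $\mathbf x_j$. By (5), $\sum_j\mathbb Ea_j\le K2^{-n\gamma}$.

With probability tending to one, the code has the following three properties for all $\mathbf s$ and $\mathbf z$. In (B) and (C), the probability is over a uniform message $m$ and the output $\mathbf Y$ under $\mathbf s$.

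**(A)** $|H_{\mathbf s}|\le\log|\mathcal S|/\gamma$.

By independence and Markov's inequality, $\Pr(|H_{\mathbf s}|\ge J)\le(Kn^32^{-n\gamma})^J$. For the least integer $J>\log|\mathcal S|/\gamma$, this is $o(|\mathcal S|^{-n})$.

**(B)** $D(\mathbf Y)\subseteq H_{\mathbf s}\cup\{m\}$ with probability $1-O(1/n)$.

Applying (7) to $n^3b_j$ gives $\sum_jb_j\le2/n$. Next put
$$Z_m=\mathbf 1\Big[\sum_{j<m}b_j\le\frac2n\Big]\;W^n\big(\exists j<m:\ j\in D(\mathbf Y)\setminus H_{\mathbf s}\ \big|\ \mathbf x_m,\mathbf s\big).$$
By the definition of $b_j$, we have $\mathbb E[Z_m|\mathbf x_1,\dots,\mathbf x_{m-1}]\le2/n$. So (7) gives $\sum_mZ_m\le4M/n+n^2$, and all the indicators equal one. Reversing the order of the messages handles $j>m$.

**(C)** The state $\mathbf s$ explains $(m,\mathbf Y)$ given $\mathbf z$ with probability $1-O(1/n)$.

For a random codeword and its output, each entry of the joint type has mean within $o(1)$ of its target. It has variance at most $1/n$, since sampling without replacement gives nonpositive covariances. The expected failure probability is thus $O(1/n)$, uniformly in $\mathbf s,\mathbf z$. Apply (7) to the failure probabilities conditional on the individual codewords.

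**Error.** Fix such a code and an admissible $\mathbf s$. Apply (C) to one arbitrary $\mathbf z$, and to the boundedly many $L$-tuples of codewords from $H_{\mathbf s}$. Together with (B), this shows that the transmitted message lies in $D(\mathbf Y)$ and passes, with probability $1-O(1/n)$.

In case (ii), it can then be discarded only if its label occurs in $H_{\mathbf s}$. This has probability at most $|H_{\mathbf s}|/K$. Now use (A). ∎

*Proof of the lower bound in (4).* Take a profile with positive weights, full-support atoms and $\sigma>\Lambda$. View it as a design with $K=1$.

We use an averaging step from [4, 7]. Given a confusion $(T_i)$, average $T_i$ over $i$ and over all orderings of its $L$ arguments, obtaining $T$. Then $\sum_sT(s|x_1,\dots,x_L)W(y|x_0,s)$ is the average of the confusion's output law over all permutations of $x_0,\dots,x_L$. So $T$ is a symmetrizer. Also,
$$p^{\otimes L}T=\frac1{L+1}\sum_ip^{\otimes L}T_i.$$
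By convexity of $g$, confusability of $(1,\dots,1)$ would imply $\sigma\le\Lambda$. Proposition 5(i) therefore applies. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

At the critical budget, a random symmetrizing sequence may be inadmissible about half the time. We show that two competing explanations of the output are nevertheless admissible *together* with probability bounded away from zero.

By the minimax theorem, one symmetrizer $T$ satisfies $\langle pT,\ell\rangle\le\Lambda^*$ for all $p\in\mathcal A$. All constants below depend only on $T$, $\ell$ and $\mathcal X$.

**A coupling.** Consider a code with $M$ messages and error $\varepsilon$. Fix distinct messages $m,m'$. At a position where their letters are $a,b$, couple $(S_t,S'_t,Y_t)$ so that
$$(S_t,Y_t)\sim T(s|b)W(y|a,s),\qquad (S'_t,Y_t)\sim T(s|a)W(y|b,s).$$
This is possible because the two output marginals agree. If $a=b$, take $S_t=S'_t$. Use independent couplings at different positions.

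Let $Z,Z'$ be the total costs of $\mathbf S,\mathbf S'$ minus their means. Both means are at most $n\Lambda^*$. Put
$$\pi(m,m')=\Pr(Z\le0,\ Z'\le0).$$
On this event both state sequences are admissible, and the decoder omits $m$ or $m'$. The law of $\mathbf S$ depends only on $m'$, and that of $\mathbf S'$ only on $m$. Summing over pairs therefore gives
$$M^2\varepsilon\ge\sum_{m<m'}\pi(m,m').\tag{8}$$

Call a letter $a$ *noisy* if $\ell(S)$ is nonconstant under $T(\cdot|a)$. For a pair of codewords, call a position:

- *active* if at least one of its two letters is noisy;
- *bad* if its letters are noisy and different;
- *good* if it is active and not bad.

A good position contributes $(\xi,0)$, $(0,\xi)$ or $(\xi,\xi)$ to $(Z,Z')$. Here $\xi$ has one of finitely many nondegenerate centered laws.

**Pairs with no bad position.** A sum of any number of independent copies of one such $\xi$ is nonpositive with probability at least some $c_0>0$. This follows from the central limit theorem and positivity for each fixed number of copies.

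Group the positions by their letter pair, and put $c_1=c_0^{|\mathcal X|^2}$. For every pair of codewords, $\Pr(Z\le0)\ge c_1$ and $\Pr(Z'\le0)\ge c_1$. If there is no bad position, the same grouping gives $\pi\ge c_1$.

**Pairs with many good positions.** Put $\kappa=\binom{|\mathcal X|+1}{2}^{-1}$. Suppose there are $N$ active positions, at least $\kappa N$ of them good. One letter pair then occupies at least $\kappa N/|\mathcal X|^2$ good positions. These contribute $(\zeta,0)$, $(0,\zeta)$ or $(\zeta,\zeta)$ in total.

The remaining contribution $(V,V')$ is centered, is independent of $\zeta$, and has variances $O(N)$. Choose a constant $B$ such that
$$\Pr\big(\max(V,V')>B\sqrt N\big)\le c_1/2.$$
By the central limit theorem, there are $c_2>0$ and $N_0$ such that $\Pr(\zeta\le-B\sqrt N)\ge c_2$ whenever $N\ge N_0$.

In the case $(\zeta,0)$ we have $V'=Z'$. So $\Pr(V\le B\sqrt N,\ V'\le0)\ge c_1/2$, and $\pi\ge c_1c_2/2$. The case $(0,\zeta)$ is symmetric. In the case $(\zeta,\zeta)$ we get $\pi\ge(1-c_1/2)c_2$. Thus $\pi\ge c_1c_2/2$ in every case with $N\ge N_0$.

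**Counting pairs.** Suppose first that at least half the codewords have fewer than $N_0$ noisy positions. A uniform random word agrees with any one of these on its noisy positions with probability at least $|\mathcal X|^{-N_0}$. Some word therefore agrees in this way with at least $|\mathcal X|^{-N_0}M/2$ codewords. No pair of these codewords has a bad position.

Otherwise at least half the codewords have $N_0$ or more noisy positions. Take any $|\mathcal X|+1$ of these. At each position where one is noisy, some pair is good: either another letter is not noisy, or two noisy letters coincide. Hence, for some pair, at least a $\kappa$ fraction of its active positions are good. By averaging, at least a $\kappa$ fraction of all pairs in this half have that property.

In both cases, $\pi$ is bounded below on a constant fraction of all pairs. By (8), $\varepsilon$ is bounded away from zero for large $M$, uniformly in $n$. ∎

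## 7. Proof of Theorem 3

Every symmetrizer $T$ gives a confusion $(T,\dots,T)$. So $f$ is the only symmetrizer.

**Suppose $\Lambda_K=\Lambda^*$.** Call an $L$-set of messages *cheap* if applying $f$ coordinatewise to its codewords gives an admissible sequence.

Given any $K$ messages, read their codewords at a uniform position and in a uniform order. The resulting letters are exchangeable, with marginal in $\mathcal A$. The average cost per position over the $L$-subsets is therefore at most $\Lambda^*$. So at least one of these subsets is cheap.

By Ramsey's theorem for hypergraphs, there is a constant $K'$ such that any $K'$ messages contain an $(L+1)$-set whose $L$-subsets are all cheap. By averaging, at least a $\binom{K'}{L+1}^{-1}$ fraction of all $(L+1)$-sets are of this kind.

For such a set, transmit one member and apply $f$ to the others to form the state. All $L+1$ choices give the same output law, so their error probabilities sum to at least one. A code with $M\ge K'$ messages and error $\varepsilon$ thus satisfies
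$$\binom ML M\varepsilon\ge\binom{K'}{L+1}^{-1}\binom M{L+1}.$$
Hence $\varepsilon$ is bounded away from zero, and $C_L(\Lambda^*)=0$.

**Suppose $\Lambda_K>\Lambda^*$ for every $K$.** The upper bound is Theorem 1(a). Let $\mu=(w_u,p_u)$ attain $\bar F(\Lambda^*)$, so that $\sigma(\mu)=\Lambda^*$. We may assume $\bar F(\Lambda^*)>0$. Fix $\gamma>0$ with $R=\bar F(\Lambda^*)-4\gamma>0$.

For $K>L$, let $\nu$ be an exchangeable law attaining $\Lambda_K$. Define $K$ profiles using two kinds of indices:

- an index $u$ of $\mu$ has weight $(1-\delta)w_u$, and atom $p_u$ for every label;
- an index $z\in\mathcal X^K$ has weight $\delta\nu(z)$, and its atom for label $k$ is the point mass at $z_k$.

By the uniform continuity in Section 3, we can fix $\delta>0$, independently of $K$, such that every label has $I_{\Lambda^*}>R+3\gamma$. For any $L$ distinct labels, applying $f$ has expected cost
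$$(1-\delta)\Lambda^*+\delta\Lambda_K>\Lambda^*.$$

Delete zero weights, and mix all atoms with $p^\circ$ slightly enough to preserve these strict inequalities. By rigidity, no tuple of distinct labels in the resulting design is confusable.

Proposition 5(ii) gives rate $R$ with error at most $\log|\mathcal S|/(\gamma K)+o(1)$. Letting $K$ grow sufficiently slowly with $n$ makes the error vanish. Finally let $\gamma\to0$. ∎

## 8. Examples

Consider $Y=X+S$ with finite $\mathcal X,\mathcal S\subset\mathbb R^r$. In a confusion, the law of
$$V=Y-\sum_jx_j=S-\sum_{j\ne i}x_j$$
does not depend on $x_i$. This holds for every $i$, so the law is fixed. The confusions are therefore exactly the rules $S=\sum_{j\ne i}x_j+V$, with a fixed law of $V$, that take values in $\mathcal S$.

If $\mathcal S$ is the $L$-fold sumset of $\mathcal X$, each possible value $v$ satisfies $v+\mathcal S\subseteq\mathcal S$. This forces $v=0$, so the channel is rigid.

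Below, $\mathcal X=\{0,1\}$, an input distribution is identified with $p=\Pr(X=1)$, and $h_2$ is binary entropy. The first three examples use $Y=X+S$, and the first two have no input constraint.

### 8.1 Positive capacity at the critical budget

Take $L=2$, $\mathcal S=\{0,1,2\}$ and $\ell=(0,1,0)$. Then
$$\sigma(\mu)=\sum_uw_u\,2p_u(1-p_u).$$
So $\Lambda^*=1/2$, attained only when all atoms of positive weight are uniform. For even $K$, a uniform balanced word gives $\Lambda_K\ge K/(2(K-1))>1/2$. Theorem 3 yields
$$C_2(1/2)=\min_{q(1)\le1/2}I(1/2,q).$$

By symmetry and convexity, we may take $q(0)=q(2)$. With $a=q(0)/(q(0)+q(1))$, the mutual information is $1-h_2(a)/(1+a)$.

Let $\varphi=(1+\sqrt5)/2$. Since $\varphi^{-1}+\varphi^{-2}=1$, Gibbs' inequality gives $h_2(a)\le(1+a)\log\varphi$. Equality holds at $a=\varphi^{-2}$, where $q(1)=1/\sqrt5<1/2$. Therefore
$$C_2(1/2)=1-\log\varphi\approx0.306.$$

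Every profile here is symmetrizable within the budget, so the zero-capacity theorem of [9] predicts $0$. Its strict-slack assumption cannot be removed.

### 8.2 Time sharing strictly increases a positive rate

Take $L=3$, $\mathcal S=\{0,1,2,3\}$, $\ell(s)=s\bmod2$ and $\Lambda=1/2+\epsilon$. An atom $p$ costs $1/2+4(p-1/2)^3$, so $\Lambda^*=1$.

Let $q^*$ minimize $I(1/2,q)$, with minimum $I_0>0$. We may take $q^*$ invariant under $s\mapsto3-s$, so its cost is $1/2$.

A one-atom profile with $\sigma\ge\Lambda$ has $p-1/2\ge(\epsilon/4)^{1/3}$. Writing $P^p_Y$ for the output law under $p$ and $q^*$, symmetry and Pinsker's inequality bound its rate by
$$I(p,q^*)=I_0-D(P_Y^p\|P_Y^{1/2})\le I_0-c\,\epsilon^{2/3}$$
for a constant $c>0$.

The profile with weight $1-2\epsilon$ on $p=1/2$ and weight $2\epsilon$ on $p=1$ has $\sigma=\Lambda$. Hence $C_3(\Lambda)\ge(1-2\epsilon)I_0$, which is larger for small $\epsilon$.

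Thus the lower bound of [7] can be positive and strictly below capacity. The bound of $d+2$ atoms is also sharp for $d=0$.

### 8.3 Three different symmetrizabilities

The strong, CP and weak symmetrizabilities of [7, 9] are the largest list sizes at which the jammer can afford symmetrization. They test, respectively, all couplings of the input distribution, all profiles with that mean, and the product coupling. The third open problem of [9] asks for one channel on which all three differ.

Take $\mathcal A=\{1/2\}$, $\mathcal S=\{0,1,2,3\}$, $\ell=(0,5,5,9)$ and $\Lambda=4.9$.

- For $L=1$, the choice $V=0$ costs $5/2$.
- For $L=2$, the choice $V=0$ costs $5(1-(1-p)^2)$ on an atom $p$. By concavity, every profile costs at most $15/4$. The coupling with $X_1\ne X_2$ costs $5$ for every symmetrizer.
- For $L=3$, the product coupling costs $39/8<4.9$. The profile with weight $2/3$ on $1/4$ and weight $1/3$ on $1$ costs $159/32>4.9$.
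- For $L\ge4$, there is no symmetrizer.

Hence $(L^*_{\rm strong},L^*_{\rm CP},L^*_{\rm weak})=(1,2,3)$.

### 8.4 The combinatorial conjecture

Suppose a constant fraction of the $L$-tuples of a positive-rate constant-composition code have joint type near a given mixture $\sum_uw_up_u^{\otimes L}$. The conjecture of [9] asserts that some sequence $\mathbf u$ has joint type near $w_up_u(x)$ with a constant fraction of the codewords.

For a prescribed decomposition this is false. Take all binary words with composition $1/4$ on the first half and $3/4$ on the second. The rate tends to $h_2(1/4)>0.81$. Writing $B_p$ for the Bernoulli law, almost all pairs have joint type near
$$\tfrac12B_{1/4}^{\otimes2}+\tfrac12B_{3/4}^{\otimes2}=\tfrac18B_0^{\otimes2}+\tfrac34B_{1/2}^{\otimes2}+\tfrac18B_1^{\otimes2}.$$

The decomposition on the right has $H(X|U)=3/4$. For a small enough tolerance and large $n$, any $\mathbf u$ is compatible with at most $2^{0.8n}$ words under that decomposition. This is an exponentially small fraction of the code. The decomposition must therefore be chosen from the code itself, as in Section 4.

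## References

1. R. Ahlswede, "An elementary proof of the strong converse theorem for the multiple-access channel," *J. Combin. Inform. System Sci.* 7 (1982).
2. V. Blinovsky, P. Narayan and M. Pinsker, "Capacity of the arbitrarily varying channel under list decoding," *Probl. Inf. Transm.* 31 (1995).
3. I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: positivity, constraints," *IEEE Trans. Inf. Theory* 34 (1988).
4. B. Hughes, "The smallest list for the arbitrarily varying channel," *IEEE Trans. Inf. Theory* 43 (1997).
5. A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.* 19 (2008).
6. P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," *Proc. SODA* (2012).
7. A. Sarwate and M. Gastpar, "List-decoding for the arbitrarily varying channel under state constraints," *IEEE Trans. Inf. Theory* 58 (2012); see also arXiv:cs/0701146.
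8. A. Wilkie, "Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function," *J. Amer. Math. Soc.* 9 (1996).
9. Y. Zhang, S. Jaggi and A. Budkuley, "Tight list-sizes for oblivious AVCs under constraints," arXiv:2009.03788 (2020).
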